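\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
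\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\spe}{sp}

\title[Stability conditions on hyperk\"ahler manifolds]{Stability conditions and tilting atlases on non-projective hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Bridgeland stability conditions on every compact hyperk\"ahler manifold whose N\'eron--Severi lattice is negative definite and has corank at least five in the second cohomology. There is no restriction on the dimension, on the deformation type, or on the rational curves in the manifold. The stability conditions come from a bounded t-structure whose heart has finite length. To build it, we prove that Kaledin's local tilting bundles on a projective symplectic contraction can be chosen compatibly over the whole base.
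\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stability conditions in the sense of Bridgeland \cite{Bri} are now known to exist on all projective varieties \cite{Li,LLL}. They are obtained by restriction from a projective space, so the construction says nothing about a compact K\"ahler manifold without meromorphic functions. For such manifolds the standard examples are generic K3 surfaces \cite{HMS} and generic tori \cite{Mei}, which contain no curves. In this article we treat hyperk\"ahler manifolds of any dimension with negative definite N\'eron--Severi lattice. They have algebraic dimension zero \cite{COP}, but they may contain uniruled subvarieties of large dimension.

\subsection{Main result}

A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form. We endow $H^2(X,\ZZ)$ with the Beauville--Bogomolov--Fujiki form $q$, and write $\rho(X)$ for the rank of $\NS(X)$.

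\begin{theorem}\label{thm:main}
Let $X$ be a hyperk\"ahler manifold such that $\NS(X)$ is negative definite and $b_2(X)-\rho(X)\geq5$. Then $\Db(X)$ has a bounded t-structure whose heart has finite length and contains all skyscraper sheaves. In particular, $\Db(X)$ carries stability conditions with the support property.
\end{theorem}

The numerical assumption reads $\rho(X)\le18$ for manifolds of $\mathrm{K3}^{[n]}$-type with $n\geq2$, and $\rho(X)\le 19$ for those of O'Grady's ten-dimensional type.

The stability conditions are explicit in terms of the heart. Divide its simple objects into $r$ classes, and let $v\colon \mathrm K_0(X)\to\ZZ^r$ count the Jordan--H\"older factors in each class. Any $r$ numbers in the upper half-plane then define a stability condition with respect to $(\ZZ^r,v)$.

\subsection{Tilting atlases}

Let $f\colon X\to Y$ be a projective morphism of complex spaces. For $y\in Y$, the germ of $X$ along $f^{-1}(y)$ is the analytification of a projective scheme $X_{(y)}$ over the local ring $\cO_{Y,y}$. A vector bundle $T$ on $f^{-1}(U)$ is \emph{tilting over $U$} if, for every $y\in U$, it has no higher self-extensions on $X_{(y)}$ and generates the derived category of $X_{(y)}$.

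\begin{definition}
A \emph{tilting atlas} for $f$ is an open cover $Y=\bigcup U_i$ with vector bundles $T_i$ tilting over $U_i$, such that $T_i$ and $T_j$ are isomorphic on $X_{(y)}$ for all $y\in U_i\cap U_j$.
\end{definition}

No cocycle condition is imposed. For a symplectic resolution, Kaledin \cite{Kal} constructed a tilting bundle over a neighborhood of any given point of the base. Such a bundle is far from unique, and his construction involves choices near each point. We show that the choices can be coordinated.

\begin{theorem}\label{thm:atlas}
Let $f\colon X\to Y$ be a birational morphism of complex projective varieties, where $Y$ is normal and $X$ is smooth with a holomorphic symplectic form. Then $f$ has a tilting atlas.
\end{theorem}

For fibers of dimension one or two, explicit tilting bundles go back to \cite{VdB,TU}. Theorem~\ref{thm:atlas} needs no bound on the fibers. The link with Theorem~\ref{thm:main} is the following criterion, in which no symplectic form appears.

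\begin{theorem}\label{thm:length}
Let $X$ be a compact complex manifold, and let $f\colon X\to Y$ be a projective morphism with a tilting atlas. Assume that $f(Z)$ has even dimension for every irreducible closed analytic subset $Z\subset X$. Then $\Db(X)$ has a bounded t-structure whose heart has finite length and contains all skyscraper sheaves.
\end{theorem}

The t-structure is a perverse coherent one, in the sense of Deligne, Bezrukavnikov and Kashiwara \cite{AB,Kas}, for the middle perversity. Arinkin and Bezrukavnikov \cite{AB} showed in an equivariant setting that gaps between the dimensions of supports lead to hearts of finite length, and our proof adapts theirs.

\subsection{Outline of the proof of the main theorem}

Let $X$ be as in Theorem~\ref{thm:main}. By Verbitsky's description of monodromy orbits \cite{VerErg}, $X$ is isomorphic to arbitrarily small deformations of a single projective manifold $X_0$. We choose $X_0$ with a contraction $f_0\colon X_0\to Y_0$ defined by a class orthogonal to $\NS(X)$. This contraction deforms to a morphism $f\colon X\to Y$. Ergodicity was used in this way to transport contractions by Bakker and Lehn \cite{BL}.

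The orthogonal complement of $\NS(X)$ contains no rational $(1,1)$-class. A computation with its Hodge group, in the manner of Zarhin \cite{Zar}, then shows that $f$ satisfies the parity assumption of Theorem~\ref{thm:length}. Tilting bundles are rigid, so an atlas for $f_0$ deforms to an atlas for $f$.

It remains to prove Theorem~\ref{thm:atlas}. We follow Kaledin in reducing modulo a large prime $p$ and quantizing. Over an affine open subset of the base, a $1$-form with nondegenerate differential gives an Azumaya algebra. Any two such forms are joined by a line, and the Azumaya algebra is rigid. Its local isomorphism class is therefore independent of the form. We obtain a global section of an \'etale sheaf of sets, and proper base change lifts this section to characteristic zero. There the obstructions to splitting the Azumaya algebras compatibly are $p$-power torsion classes in finitely many finitely generated groups, and they vanish for large $p$.

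\subsection{Open questions}

Theorem~\ref{thm:main} does not settle existence for all hyperk\"ahler manifolds.

\subsubsection*{The remaining lattices}
The inequality $b_2-\rho\geq5$ is used only in Proposition~\ref{prop:model}, and we expect it to be unnecessary. We also do not treat degenerate N\'eron--Severi lattices. There the natural morphism is a Lagrangian fibration, whose base contains curves.

\subsubsection*{Numerical central charges}
Our central charges count simple factors, and we do not claim that they factor through cohomology. It would be interesting to find stability conditions on $X$ whose central charge is defined by a K\"ahler class.

\subsection{Organization of the paper}

Part~1 is algebraic. Section~\ref{sec:rigid} collects the deformation theory, and Section~\ref{sec:atlas} proves Theorem~\ref{thm:atlas}. Part~2 is analytic. Theorem~\ref{thm:length} is proved in Section~\ref{sec:length} and Theorem~\ref{thm:main} in Section~\ref{sec:HK}.

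\subsection{Conventions}

For a complex space $X$, we write $\Db(X)$ for the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. For $f\colon X\to Y$ projective, relative GAGA \cite{Hak} identifies $\Db(X_{(y)})$ with the colimit of the categories $\Db(f^{-1}U)$ over the neighborhoods $U$ of $y$. Recall that $\cO_{Y,y}$ is henselian and excellent.

\part{The projective case}

\section{Rigidity of tilting algebras}\label{sec:rigid}

In this section we show that Azumaya algebras without higher cohomology have no moduli. We then express this in terms of an \'etale sheaf on the base.

\subsection{Deformations}

Let $A$ be a noetherian ring, and let $W$ be a projective $A$-scheme with $H^{>0}(W,\cO_W)=0$. We call an ideal $I\subset A$ \emph{regular} if it is generated by a sequence which is regular on both $A$ and $\cO_W$.

\begin{definition}
An Azumaya algebra $\cA$ on $W$ is \emph{acyclic} if $H^{>0}(W,\cA)=0$. It is \emph{tilting} if in addition it generates the derived category of quasi-coherent $\cA$-modules. A vector bundle $T$ is acyclic, or tilting, if $\cEnd(T)$ is.
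\end{definition}

For vector bundles this agrees with the notion in the introduction.

\begin{lemma}\label{lem:rigid}\leavevmode
\begin{enumerate}[\rm(1)]
\item Both properties are preserved by flat base change and descend along faithfully flat base change. If one of them holds over a noetherian filtered colimit of flat noetherian $A$-algebras, then it holds at a finite stage. In particular, both are open on $\Spec A$.
\item Both properties are preserved by reduction modulo a regular ideal $I$. The converse holds if $A$ is local.
\item Let $A$ be local, henselian and excellent, and let $I$ be regular. Then reduction modulo $I$ is a bijection on isomorphism classes of acyclic Azumaya algebras, and on isomorphism classes of acyclic vector bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $W$ in $\PP^m_A$. The modules $\cA(j)$ for $0\le j\le m$ are compact generators. Hence, for $\cA$ acyclic and $\Lambda=H^0(W,\cA)$, the following are equivalent:
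\begin{enumerate}[(a)]
\item $\cA$ is tilting;
\item each $\cA(j)$ is obtained from $\cA$ by finitely many shifts, cones and retracts;
\item each evaluation map $\cA\otimes^{\mathrm L}_\Lambda\RG(\cA(j))\to\cA(j)$ has zero cone.
\end{enumerate}
The complex $\RG(\cA)$ and the cones in (c) are bounded above with coherent cohomology. Their formation commutes with derived base change in all the situations considered. This gives the first sentence of (1). With Nakayama's lemma it also gives (2).

In a filtered colimit, the highest cohomology group of $\cA$ is finitely generated and commutes with base change. If it dies in the colimit, it dies at a finite stage, and we conclude by descending induction. The finitely many diagrams in (b) also descend to a finite stage. This proves (1).

For (3), let $W_0$ be the reduction of $W$. The sheaves $I^j\cO_W/I^{j+1}\cO_W$ are free over $\cO_{W_0}$. So the obstructions to lifting $\cA_0$ through the $I$-adic thickenings lie in sums of copies of $H^2(W_0,\cA_0/\cO_{W_0})$, and the lifts are classified by sums of copies of $H^1(W_0,\cA_0/\cO_{W_0})$. Both groups vanish, because $\cA_0$ and $\cO_{W_0}$ have no higher cohomology. For a bundle $T_0$ the groups are $H^2$ and $H^1$ of $\cEnd(T_0)$.

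By Grothendieck's existence theorem, a lift exists over the completion of $A$ and is unique up to isomorphism. The functor of lifts, and the functor of isomorphisms between two lifts, are locally of finite presentation. Artin approximation \cite{Pop} gives the same conclusions over $A$. The lift is acyclic by (2).
\end{proof}

Criterion (b) also shows that being tilting is an open condition on an analytic base.

\subsection{The sheaf of acyclic algebras}

Let $W\to Y$ be a projective morphism of excellent noetherian schemes such that the higher direct images of $\cO_W$ vanish. Let $\cS_Y$ be the sheaf of sets on the small \'etale site of $Y$ associated with
\[
U\longmapsto\{\text{acyclic Azumaya algebras on }W_U\}/\cong,\qquad U\text{ affine}.
\]
Its stalk at a geometric point is the set of acyclic algebras over the strict henselization. A section is \emph{tilting} if all of its germs are. For a base change $Y_1\to Y$, we write $\cS_{Y_1}$ for the sheaf attached to $W_{Y_1}\to Y_1$.

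\begin{lemma}\label{lem:smooth}
Let $\pi\colon Y_1\to Y$ be a smooth morphism of schemes of finite type over an algebraically closed field. Then $\pi^{-1}\cS_Y\to\cS_{Y_1}$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to compare stalks at closed points. There the map $A\to A_1$ of henselian local rings has a retraction, whose kernel is a regular ideal. Apply Lemma~\ref{lem:rigid}(3).
\end{proof}

We will use the following standard fact. If $\pi\colon Z\to Y$ is faithfully flat and quasi-compact with geometrically connected fibers, then
\begin{equation}\label{eq:connected}
\Gamma(Y,\cS)=\Gamma(Z,\pi^{-1}\cS)
\end{equation}
for every \'etale sheaf of sets $\cS$. Indeed, a section on $Z$ is constant on geometric fibers. Its two pullbacks to $Z\times_YZ$ therefore agree, and it descends.

\begin{proposition}\label{prop:sp}
Let $Y=\Spec B$ be of finite type over an algebraically closed field. Every acyclic Azumaya algebra $\cA$ on $W_{B((h))}$ determines a section $\spe(\cA)\in\Gamma(Y,\cS_Y)$, which is tilting if $\cA$ is. The construction commutes with restriction to affine open subsets and with reduction modulo regular ideals of $B$.
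\end{proposition}

\begin{proof}
The morphism $\pi\colon\Spec B((h))\to Y$ is regular and surjective. If $B'$ is a domain which is finite over $B$, then $B((h))\otimes_BB'=B'((h))$ is a domain. Hence the fibers of $\pi$ are geometrically connected.

By Popescu's theorem \cite{Pop}, $B((h))$ is a filtered colimit of smooth $B$-algebras. By Lemma~\ref{lem:rigid}(1), $\cA$ comes from an acyclic algebra over one of them, say $C$. Lemma~\ref{lem:smooth} turns this algebra into a section of the pullback of $\cS_Y$ to $\Spec C$. Pulling back further gives a section of $\pi^{-1}\cS_Y$, which is independent of $C$ because the colimit is filtered. By \eqref{eq:connected}, it comes from a unique section $\spe(\cA)$ on $Y$.

The statement on tilting follows from Lemma~\ref{lem:rigid}(1). For the last statement, if $B_1$ is the ring of the open subset or the quotient ring, use the smooth $B_1$-algebra $C\otimes_BB_1$.
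\end{proof}

\section{Tilting atlases on symplectic contractions}\label{sec:atlas}

In this section we prove Theorem~\ref{thm:atlas}. Let $f\colon X\to Y$ be as in its statement, let $\dim X=2n$, and fix an $f$-ample line bundle $L$. The canonical bundle of $X$ is trivial, so $Rf_*\cO_X=\cO_Y$ by Grauert--Riemenschneider vanishing.

\subsection{Exact symplectic forms}

Quantization in positive characteristic requires an exact symplectic form. As in \cite{Kal}, we obtain such forms locally by approximation.

\begin{lemma}\label{lem:exact}
There are a finite affine open cover $Y=\bigcup Y_i$ and $1$-forms $\alpha_i$ on $X_i=f^{-1}(Y_i)$ such that each $d\alpha_i$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\omega$ be the symplectic form and let $F=f^{-1}(y)$. By the exponential sequence, $H^2(F,\ZZ)$ is spanned by Chern classes of line bundles. So it is of type $(1,1)$, and $[\omega]$ restricts to zero on $F$.

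The de Rham cohomology of the formal completion $\widehat X$ along $F$ is $H^*(F,\CC)$, and $H^1(\widehat X,\cO)=0$. Hence $\omega=d\widehat\alpha$ for a $1$-form $\widehat\alpha$ on $\widehat X$. By the theorem on formal functions, some local section $\alpha$ of $f_*\Omega_X^1$ agrees with $\widehat\alpha$ modulo $\mathfrak m_y^2$. Then $d\alpha$ is nondegenerate along $F$, and therefore over a Zariski neighborhood of $y$.
\end{proof}

The forms $d\alpha_i$ need not agree on overlaps.

\subsection{Quantization in positive characteristic}

Let $k$ be an algebraically closed field of characteristic $p>2$, and let $S$ be $\Spec k$ or $\mathbb A^1_k$. Let $W\to S$ be smooth of relative dimension $2n$, with relative Frobenius $\mathrm{Fr}\colon W\to W'$. Let $\alpha$ be a relative $1$-form such that $d\alpha$ is nondegenerate. It defines a restricted Poisson structure on $W$.

A \emph{Frobenius-constant quantization} of $(W,\alpha)$ is a deformation quantization $\cO_h$ of $\cO_W$, with an identification of its center with $\cO_{W'}[[h]]$ which induces this restricted structure. We need only the following facts; see also \cite{BV}.

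\begin{theorem}[{Bezrukavnikov--Kaledin \cite[Section 1]{BK}}]\label{thm:BK}
Assume that $H^{>0}(W,\cO_W)=0$.
\begin{enumerate}[\rm(1)]
\item Frobenius-constant quantizations of $(W,\alpha)$ are classified up to isomorphism by $H^1_{\mathrm{\acute et}}(W,\cO_W^\times/\cO_{W'}^\times)$. The class of a quantization is compatible with restriction to open subschemes and to fibers over $S$.
\item Each of them is locally free of rank $p^{2n}$ over $\cO_{W'}[[h]]$, reduces to $\mathrm{Fr}_*\cO_W$ modulo $h$, and is an Azumaya algebra after inverting $h$.
\end{enumerate}
\end{theorem}

Suppose that $W'$ is projective over an affine scheme $\Spec B$ and that $L$ is a line bundle on $W$. For $a\in\FF_p$, take the quantization with class $a[L]$. By Grothendieck's existence theorem it is a sheaf of algebras on $W'_{B[[h]]}$. It has no higher cohomology, since this holds modulo $h$. Inverting $h$ gives an acyclic Azumaya algebra
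\[
\cA(W,\alpha,a)\quad\text{on }W'_{B((h))}.
\]

Choose a finitely generated subring $R\subset\CC$, smooth over $\ZZ$, over which $f$, $L$, the $Y_i$ and the $\alpha_i$ are defined. We may assume that the model of $X$ is smooth, that the model of $Y$ is flat and projective, and that the properties above hold on all fibers over $R$.

\begin{theorem}[{Kaledin \cite[Theorem 4.2 and proof of Theorem 1.4]{Kal}}]\label{thm:Kal}
After localizing $R$, there is a number $M$ with the following property. For every $i$ and every homomorphism $R\to k=\overline\FF_p$ with $p>M$, the algebra $\cA(X_{i,k},\alpha_i,a)$ is tilting for all but at most $M$ values of $a\in\FF_p$.
\end{theorem}

In \cite{Kal} these algebras appear as the specializations $t=ah$ of a quantization of the twistor deformation attached to $L$. Away from the zeros of a polynomial in $a$ of bounded degree, the ring of global sections has finite global dimension and $\RG$ is a derived equivalence. This is the tilting property.

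\subsection{Independence of the form}

\begin{proposition}\label{prop:independent}
Let $R\to k=\overline\FF_p$ with $p>2$, let $U\subset Y_k$ be affine open, and put $W=f^{-1}(U)$. If $\alpha$ and $\beta$ are $1$-forms on $W$ with nondegenerate differentials, then
\[
\spe\cA(W,\alpha,a)=\spe\cA(W,\beta,a)\quad\text{in }\Gamma(U',\cS_{U'})
\]
for every $a\in\FF_p$.
\end{proposition}

\begin{proof}
Consider the relative form $\gamma=(1-t)\alpha+t\beta$ on $W\times\mathbb A^1$. The function $(d\gamma)^n/(d\alpha)^n$ comes from $U\times\mathbb A^1$, because $f_*\cO_W=\cO_U$. Its nonvanishing locus $V\subset U\times\mathbb A^1$ is affine and contains $U\times\{0,1\}$. Theorem~\ref{thm:BK} applies to the preimage $W_V$ of $V$ over $S=\mathbb A^1$, so we obtain a section
\[
s=\spe\cA(W_V,\gamma,a)\in\Gamma(V',\cS_{V'}).
\]
Here $V'\subset U'\times\mathbb A^1$ is the Frobenius twist of $V$ relative to $\mathbb A^1$. By Theorem~\ref{thm:BK}(1) and Proposition~\ref{prop:sp}, the restrictions of $s$ to $t=0$ and $t=1$ are the two sections in the statement.

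The projection $V'\to U'$ is smooth, and its fibers are nonempty open subsets of the affine line. By Lemma~\ref{lem:smooth} and \eqref{eq:connected}, the section $s$ is pulled back from $U'$. So its two restrictions agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:atlas}}

In the analytic topology, the exponential sequence gives
\[
R^1f_*\cO_X^\times=R^2f_*\ZZ,\qquad R^2f_*\cO_X^\times=R^3f_*\ZZ.
\]
These sheaves are constructible, and the group $H^1(Y,R^2f_*\ZZ)$ is finitely generated. Choose an odd prime $p$ such that neither this group nor any stalk of the two sheaves has $p$-torsion. We also take $p$ so large that $R$ has a point with values in $k=\overline\FF_p$, and that one value $a\in\FF_p$ satisfies Theorem~\ref{thm:Kal} for all $i$.

\smallskip\noindent\textbf{Step 1.} \emph{The sheaf $\cS_{Y_k}$ has a tilting section of rank $p^{2n}$.}

The sections $\spe\cA(X_{i,k},\alpha_i,a)$ are tilting. They agree on overlaps by Proposition~\ref{prop:independent}, so they glue to a section over $Y_k'$. Since $k$ is perfect, $X_k'\to Y_k'$ is isomorphic to $X_k\to Y_k$ as a morphism of schemes.

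\smallskip\noindent\textbf{Step 2.} \emph{The sheaf $\cS_Y$ has a tilting section of rank $p^{2n}$.}

Let $\mathrm W(k)$ be the ring of Witt vectors. Lift $R\to k$ to an injective homomorphism $R\to\mathrm W(k)$, by sending \'etale coordinates to algebraically independent lifts. Let $\cY$ be the resulting model of $Y$. By Lemma~\ref{lem:rigid}(3) with $I=(p)$, the restriction of $\cS_\cY$ to the special fiber is $\cS_{Y_k}$.

The scheme $\cY$ is proper over a henselian local ring. Proper base change for sheaves of sets \cite[Expos\'e XII, Section 5]{SGA4} therefore gives
\[
\Gamma(\cY,\cS_\cY)=\Gamma(Y_k,\cS_{Y_k}).
\]
By Lemma~\ref{lem:rigid}(1) and (2), the lifted section is tilting on an open neighborhood of $Y_k$, which is all of $\cY$. Finally, the inclusion $R\subset\CC$ extends to an embedding $\mathrm W(k)\subset\CC$, and we base change along it.

\smallskip\noindent\textbf{Step 3.} \emph{This section comes from a tilting atlas.}

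We pass to the analytic topology. The Brauer class of the germ at $y$ lies in $(R^3f_*\ZZ)_y$ and is killed by $p^n$, so it vanishes. Hence the germ is $\cEnd(T)$ for a tilting bundle $T$ of rank $p^n$, which is unique up to tensoring with a line bundle.

The classes $\det T$ thus define a global section of $R^2f_*\ZZ/p^n$. It lifts to a section $\delta$ of $R^2f_*\ZZ$, because $H^1(Y,R^2f_*\ZZ)$ has no $p$-torsion. Near each point we may twist $T$ so that $\det T=\delta$. Two bundles normalized in this way differ locally by a line bundle killed by $p^n$, and such a line bundle is locally trivial over $Y$. So the normalized bundles form a tilting atlas.\qed

\part{The analytic case}

\section{Hearts of finite length}\label{sec:length}

In this section we prove Theorem~\ref{thm:length}. We first glue the local t-structures given by the atlas, and then modify the result by a perversity. We keep the assumptions of the theorem and put $\cD=\Db(X)$.

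\subsection{The t-structure of an atlas}

For a chart $(U,T)$ of the atlas, set
\[
\Phi_T(E)=Rf_*(T^\vee\otimes E)\in\Db(U).
\]
For $y\in U$, this functor induces the tilting equivalence $\Db(X_{(y)})\simeq\Db(\operatorname{mod}\End T)$; see \cite[Section 3]{TU}. In particular, $\Supp\Phi_T(E)=f(\Supp E)\cap U$.

\begin{lemma}
There is a bounded t-structure on $\cD$ for which all the functors $\Phi_T$ are t-exact.
\end{lemma}

\begin{proof}
Let $\cD^{\le0}$, resp.\ $\cD^{\ge1}$, consist of the objects $E$ such that all $\Phi_T(E)$ lie in degrees $\le0$, resp.\ $\ge1$. At a point of an overlap, the conditions from the two charts agree. The same definition makes sense over any open subset of $Y$.

For $E\in\cD^{\le0}$ and $F\in\cD^{\ge1}$, the tilting equivalence shows that $Rf_*R\mathcal Hom(E,F)$ has stalks in degrees $\geq1$. So $\Hom(E,F[j])=0$ for $j\le0$, over every open subset of $Y$.

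An object $E$ has a truncation triangle on each $X_{(y)}$. This triangle extends over a neighborhood of $y$. It remains a truncation triangle over a smaller neighborhood, since the complexes $\Phi_T(-)$ have coherent cohomology. The categories $\Db(f^{-1}V)$, with locally bounded complexes allowed, form a sheaf of stable $\infty$-categories on $Y$. By the vanishing above, the space of truncation triangles of $E$ over any $V$ is empty or contractible. So the local triangles glue. Boundedness follows from compactness.
\end{proof}

We write $H^i$ and $\tau$ for the cohomology and truncation functors of this t-structure. The duals $T^\vee$ form a second tilting atlas, and we mark the corresponding notions by a subscript $\vee$. For $E\ne0$, put
\[
d(E)=\tfrac12\dim f(\Supp E),
\]
and put $d(0)=-\infty$. By assumption $d(E)$ is an integer for $E\neq 0$. It is the maximum of the numbers $d(H^iE)$.

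Let $\DD=R\mathcal Hom(-,\omega_X[\dim X])$. Relative duality \cite{RRV} gives
\[
\Phi_{T^\vee}\circ\DD=\DD_Y\circ\Phi_T,
\]
where $\DD_Y$ is the dualizing functor of $Y$. For a coherent sheaf of dimension at most $e$ on $Y$, the dual complex lies in degrees $\geq-e$, and its cohomology in degrees other than $-e$ has dimension less than $e$. Together with biduality, this gives the following two facts for $d(E)\le k$:
\begin{gather}
E=H^0E\ \Longrightarrow\ \DD E\in\cD_\vee^{\ge-2k},\label{eq:dual1}\\
d(H^iE)=k\ \Longleftrightarrow\ d(H_\vee^{-2k-i}\,\DD E)=k.\label{eq:dual2}
\end{gather}
Both also hold with the two atlases exchanged.

\subsection{Perverse t-structures}

A \emph{perversity} is a function $\pi\colon\ZZ_{\ge0}\to\ZZ$ such that both $\pi$ and $\bar\pi(k)=-2k-\pi(k)$ are nonincreasing. Define
\begin{align*}
{}^\pi\cD^{\le0}&=\{E\mid i\le\pi(d(H^iE))\text{ whenever }H^iE\ne0\},\\
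{}^\pi\cD^{\ge0}&=\{E\mid\DD E\in{}^{\bar\pi}\cD_\vee^{\le0}\}.
\end{align*}
Both are closed under extensions, since $\pi$ and $\bar\pi$ are nonincreasing.

\begin{proposition}
These subcategories form a bounded t-structure on $\cD$.
\end{proposition}

\begin{proof}
The conditions on shifts and boundedness are clear.

We show that $\Hom(E,F)=0$ for $E\in{}^\pi\cD^{\le0}$ and $F\in{}^\pi\cD^{\ge1}$. By d\'evissage, we may assume that $E=M[-i]$ and $\DD F=M'[-i']$, with $M$ and $M'$ nonzero objects of the two hearts. Put $k=d(M)$ and $k'=d(M')$. Then $i\le\pi(k)$ and $i'<\bar\pi(k')$, and
\[
\Hom(E,F)=\Hom(M,(\DD M')[i+i'])=\Hom(M',(\DD M)[i+i']).
\]
If $k\ge k'$, then $i+i'<\pi(k')+\bar\pi(k')=-2k'$, and the middle group vanishes by \eqref{eq:dual1}. If $k\le k'$, then $i+i'<-2k$, and the last group vanishes.

We construct the truncation triangle of $E$ by induction on $k=d(E)$. The object $\tau^{\le\pi(k)}E$ lies in ${}^\pi\cD^{\le0}$. Let $E_1=\tau^{>\pi(k)}E$. By \eqref{eq:dual2}, the object $\tau_\vee^{\ge\bar\pi(k)}\DD E_1$ has $d<k$. Dualizing this truncation gives a triangle
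\[
E_2\longrightarrow E_1\longrightarrow E_3,\qquad d(E_2)<k,\qquad \DD E_3=\tau_\vee^{<\bar\pi(k)}\DD E_1 .
\]
Thus $E_3\in{}^\pi\cD^{\ge1}$. Writing $*$ for extensions, we have $E\in{}^\pi\cD^{\le0}*\{E_2\}*{}^\pi\cD^{\ge1}$. By induction $E_2\in{}^\pi\cD^{\le0}*{}^\pi\cD^{\ge1}$, and we conclude because $*$ is associative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}

Let $\cP$ be the heart for the middle perversity $\pi(k)=\bar\pi(k)=-k$. It contains every skyscraper sheaf $\cO_x$, since $\DD\cO_x\cong\cO_x$ lies in the hearts of both atlases and $d(\cO_x)=0$. Let $\cP_k\subset\cP$ consist of the objects with $d\le k$, so that $\cP_{-1}=0$.

\smallskip\noindent\textbf{Step 1.} \emph{Each $\cP_k$ is a Serre subcategory, and it carries an additive function $\lambda_k$ with values in $\ZZ_{\ge0}$ which vanishes exactly on $\cP_{k-1}$.}

For each irreducible closed analytic subset $Z\subset Y$ of dimension $2k$, choose a chart $(U,T)$ meeting $Z$ and an irreducible component $Z^\circ$ of $Z\cap U$. For $E\in\cD$ with $d(E)\le k$, put
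\[
\lambda_k(E)=\sum_Z\sum_i(-1)^{i+k}\operatorname{mult}_{Z^\circ}\Phi_T(H^iE).
\]
The sum is finite, and $\lambda_k$ is additive on triangles of such objects.

Let $E\in\cP_k$. By \eqref{eq:dual2} and the two conditions defining $\cP$, we can have $d(H^iE)=k$ only for $i=-k$. So $\lambda_k(E)\ge0$, with equality if and only if $d(E)<k$. If a subobject or quotient of $E$ had $d=j>k$, then the corresponding short exact sequence would contradict the additivity of $\lambda_j$. Closure under extensions is clear.

\smallskip\noindent\textbf{Step 2.} \emph{Every object of $\cP$ has a largest subobject in $\cP_{k-1}$.}

Define $\pi'(j)=-j$ for $j<k$, and $\pi'(j)=-j-1$ for $j\ge k$. Then $\bar\pi'(j)$ is $-j$ for $j<k$ and $1-j$ for $j\ge k$, so $\pi'$ is a perversity. This is where the gaps between dimensions are used. We have
\[
{}^\pi\cD^{\le-1}\subset{}^{\pi'}\cD^{\le0}\subset{}^\pi\cD^{\le0}.
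\]
Hence $\cP\cap{}^{\pi'}\cD^{\le0}$ is the torsion class of a torsion pair in $\cP$; see \cite[Lemma 1.1.2]{Pol}. This class clearly contains $\cP_{k-1}$. Conversely, if $E\in\cP$ has $d(E)=j\ge k$, then $d(H^{-j}E)=j$ by Step 1, so $E\notin{}^{\pi'}\cD^{\le0}$. Thus the torsion class is $\cP_{k-1}$.

\smallskip\noindent\textbf{Step 3.} \emph{The category $\cP$ has finite length.}

We prove by induction on $k$ that $\cP_k$ is noetherian. Let $E_1\subset E_2\subset\cdots$ be subobjects of $E\in\cP_k$. After dropping finitely many terms, $\lambda_k(E_i)$ is constant. Then all $E_i/E_1$ lie in the largest subobject of $E/E_1$ belonging to $\cP_{k-1}$. That subobject is noetherian by induction, so the chain stabilizes.

The functor $\DD$ identifies $\cP^{\mathrm{op}}$ with the middle heart for the dual atlas, which is noetherian by the same argument. So $\cP$ is also artinian.\qed

\section{Hyperk\"ahler manifolds}\label{sec:HK}

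In this section we verify the assumptions of Theorem~\ref{thm:length} for $X$ as in Theorem~\ref{thm:main}. Put
\[
\Lambda=H^2(X,\ZZ),\qquad N=\NS(X),\qquad \Theta=N^\perp\subset\Lambda.
\]
The lattice $\Theta$ has signature $(3,m)$ with $m\ge2$, and it contains no nonzero class of type $(1,1)$. The period of $X$ is an oriented positive plane $P\subset\Theta_\RR$. This plane is not rational, since otherwise its orthogonal complement in $\Theta_\RR$ would be rational too.

\subsection{A projective model}

Let $\mathfrak M$ be the component of the moduli space of marked manifolds which contains $(X,\mathrm{id})$. We use the following results.
\begin{enumerate}[(H1)]
\item The period map of $\mathfrak M$ is a surjective local isomorphism \cite{Huy}. The monodromy group has finite index in $\mathrm O(\Lambda)$. A parallel transport operator which is a Hodge isometry and maps some K\"ahler class to a K\"ahler class is induced by an isomorphism \cite{VerTor,Mar}.
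\item Since $b_2\geq5$, there is a set $\Delta\subset\Lambda$ of classes of negative and bounded square, the primitive MBM classes, with the following property. Fix a period. The K\"ahler cones of the points of $\mathfrak M$ with this period are exactly the chambers cut out in the positive cone by the hyperplanes $\delta^\perp$, for $\delta\in\Delta$ of type $(1,1)$ \cite{AV1,AV2,AV3}. These hyperplanes are locally finite.
\item Let $\Gamma\subset\mathrm O(\Theta)$ have finite index. The $\Gamma$-orbit of a non-rational positive plane is either dense in the space of oriented positive planes, or its closure contains a component of the space of positive planes through a nonzero rational vector; see \cite{VerErg} and \cite[Section 3]{BL}. In both cases the closure contains a rational plane.
\end{enumerate}

For a point $X_0$ of $\mathfrak M$ with period in $\Theta_\RR$, let $\mathrm{Def}(X_0,N)$ be the smooth germ parameterizing the deformations along which $N$ remains of type $(1,1)$.

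\begin{proposition}\label{prop:model}
There are a projective manifold $X_0$ in $\mathfrak M$ with period in $\Theta_\RR$, and a birational morphism $f_0\colon X_0\to Y_0$ to a normal projective variety, such that:
\begin{enumerate}[\rm(1)]
\item some class $\eta\in\Theta$ is the pullback of a very ample class on $Y_0$;
\item some $f_0$-ample line bundle $L$ has $c_1(L)\in N$;
\item there are points $s\in\mathrm{Def}(X_0,N)$ arbitrarily close to $0$ with $X_s\cong X$ and $\NS(X_s)=N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of monodromy operators acting trivially on $N$. By (H1) it has finite index in $\mathrm O(\Theta)$. By (H3), there are $\gamma_j\in\Gamma$ such that $\gamma_jP$ converges to a rational plane $P_0$.

The walls for the period $P$ come from the finite set $\Delta\cap N$. So a class in the positive cone of $X$ is K\"ahler exactly when its component in $N_\RR$ lies in a certain open chamber $\mathcal C\subset N_\RR$. Fix $\nu\in N\cap\mathcal C$.

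Now consider the period $P_0$. If $\delta\in\Delta\cap P_0^\perp$ is not in $N$, then $\delta^\perp$ does not contain the rational subspace $\Theta_\RR\cap P_0^\perp$. By local finiteness, there is a class $\eta\in\Theta\cap P_0^\perp$ in the positive cone which lies on no such wall. For small $\epsilon>0$, the classes $\eta+t\nu$ with $0<t\le\epsilon$ then lie on no wall at all. By (H2), they are K\"ahler on a point $X_0$ of $\mathfrak M$ with period $P_0$.

Thus $X_0$ is projective, and $\eta$ is nef and big. By the basepoint-free theorem, a multiple of $\eta$ defines $f_0$. Replacing $\eta$ by a multiple gives (1), and a line bundle with class $\nu$ gives (2).

For large $j$, the plane $\gamma_jP$ is the period of a small deformation $X_j$ of $X_0$. These manifolds carry K\"ahler classes $\kappa_j$ which converge to a K\"ahler class on $X_0$ with component in $\mathcal C$. Since $\gamma_j$ fixes $N$, the class $\gamma_j^{-1}\kappa_j$ lies in the positive cone of $X$ and has component in $\mathcal C$ for large $j$. It is therefore K\"ahler, and (H1) gives $X_j\cong X$. The classes orthogonal to $\gamma_jP$ form the lattice $\gamma_jN=N$, which proves (3).
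\end{proof}

Let $\cX\to S$ be the universal family over a small representative of $\mathrm{Def}(X_0,N)$. Since $Rf_{0*}\cO_{X_0}=\cO_{Y_0}$, the morphism $f_0$ extends to a morphism $F\colon\cX\to\cY$, where $\cY\to S$ is a flat proper deformation of $Y_0$; see \cite[Proposition 11.4]{KM}. The line bundle $L$ extends to $\cX$. After shrinking $S$, it is $F$-ample and $RF_*\cO_\cX=\cO_\cY$. We write $f_s\colon X_s\to Y_s$ for the fibers of $F$.

\begin{lemma}\label{lem:deform}
For $s$ close to $0$, the morphism $f_s$ has a tilting atlas.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:atlas}, $f_0$ has one. Coordinates on $S$ generate a regular ideal in each local ring of $\cY$ along $Y_0$. By Lemma~\ref{lem:rigid}, each germ of the atlas therefore extends uniquely to a tilting bundle for $F$.

Cover $Y_0$ by finitely many open sets $V_i\Subset U_i\subset\cY$, such that $U_i$ carries such an extension $T_i$. The set of points of $U_i\cap U_j$ at which $T_i$ and $T_j$ have isomorphic germs is open. By uniqueness, it contains $U_i\cap U_j\cap Y_0$. Its complement in $\overline V_i\cap\overline V_j$ is compact and misses $Y_0$, so it misses $Y_s$ for small $s$. By Lemma~\ref{lem:rigid}(2), the restrictions of the $T_i$ over $V_i\cap Y_s$ form a tilting atlas.
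\end{proof}

\subsection{Parity of dimensions}

\begin{lemma}\label{lem:Hodge}
Let $H$ be a rational Hodge structure of weight two with $H^{2,0}=\CC\sigma$ and with no nonzero rational $(1,1)$-class. Suppose that $H$ has a nondegenerate rational symmetric form $q$ compatible with the Hodge structure. Then every rational polynomial $Q$ on $H$ which is invariant under the Hodge circle action is even.
\end{lemma}

\begin{proof}
A nonzero Hodge substructure contains $\sigma$ and $\bar\sigma$. Its orthogonal complement is then of type $(1,1)$, hence zero. So $H$ is simple.

Let $\xi$ act by $1$ on $\sigma$, by $-1$ on $\bar\sigma$, and by $0$ on $H^{1,1}$. Take the smallest rational Lie subalgebra of $\mathfrak{so}(H)$ whose complexification $\fg$ contains $\xi$. It annihilates $Q$ and acts irreducibly on $H$, so $H_\CC$ is a semisimple $\fg$-module.

Let $M$ and $M'$ be the simple submodules containing $\sigma$ and $\bar\sigma$; they may coincide. Each occurs with multiplicity one, because the eigenvalues $\pm1$ of $\xi$ do. They are dual under $q$. Hence $V=M+M'$ is nondegenerate, and any two conjugates of $V$ under $\mathrm{Aut}(\CC)$ are equal or orthogonal. The sum of these conjugates is a rational submodule, so it is $H_\CC$.

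Let $r_V$ be the involution which is $-1$ on $V$ and $1$ on $V^\perp$. It suffices to prove that $Q$ is invariant under $r_V$. Indeed, $Q$ is rational, so it is then invariant under all the conjugates of $r_V$, and their product is $-1$.

The eigenspaces of $\operatorname{ad}\xi$ in $\fg$ with nonzero eigenvalue have the form
\[
\fg_1=\sigma\wedge W_+,\qquad\fg_{-1}=\bar\sigma\wedge W_-,\qquad W_\pm\subset H^{1,1}.
\]
Since $\sigma$ and $\bar\sigma$ have extreme weights, $V=\CC\sigma\oplus\CC\bar\sigma\oplus(W_++W_-)$. The subspace $\mathfrak h=\CC\xi\oplus\fg_1\oplus\fg_{-1}$ acts by zero on $V^\perp$. For $x=\sigma+\bar\sigma$ we have
\[
\mathfrak h\cdot x=\CC(\sigma-\bar\sigma)\oplus(W_++W_-)=x^\perp\cap V.
\]
By semicontinuity, $\mathfrak h\cdot x=x^\perp\cap V$ for general $x\in V$. So, for each $y\in V^\perp$, the function $x\mapsto Q(x+y)$ is constant on the general level set of $q|_V$; these level sets are irreducible because $\dim V\ge2$. They are preserved by $x\mapsto-x$, so $Q$ is invariant under $r_V$.
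\end{proof}

\begin{lemma}\label{lem:even}
Let $s$ be close to $0$, with $\NS(X_s)=N$. Then $f_s(Z)$ has even dimension for every irreducible closed analytic subset $Z\subset X_s$.
\end{lemma}

\begin{proof}
Embed $Y_0$ in a projective space $\PP$ by the class of Proposition~\ref{prop:model}(1). Locally on $\cY$, this embedding extends holomorphically. Patch the local extensions with a partition of unity and a tubular neighborhood of $\PP$ in a Euclidean space. This gives a smooth map $u$ from a neighborhood of $Y_0$ to $\PP$, whose differential is complex linear and injective on the Zariski tangent spaces of $Y_0$.

Let $\theta$ be the pullback of the Fubini--Study form by $u$. The form $\theta^d$ is positive on every complex $d$-plane in a Zariski tangent space of $Y_0$. By compactness, the same holds on $Y_s$ for small $s$. The closed form $f_s^*\theta$ represents $\eta$.

Put $d=\dim f_s(Z)$ and $e=\dim Z-d$. Consider the rational polynomial
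\[
Q(x)=\int_Z x^d\,c_1(L)^e,\qquad x\in\Theta_\QQ.
\]
It is invariant under the Hodge circle action of $X_s$, since $[Z]\,c_1(L)^e$ is a Hodge class. Integration along the fibers of $Z\to f_s(Z)$ gives
\[
Q(\eta)=c\int_{f_s(Z)}\theta^d>0,
\]
where $c>0$ is the degree of $L$ on a general fiber. So $Q$ is a nonzero homogeneous polynomial of degree $d$, and $d$ is even by Lemma~\ref{lem:Hodge}.
\end{proof}

\subsection{Proof of the main theorem}

Choose $s$ as in Proposition~\ref{prop:model}(3), so close to $0$ that Lemmas~\ref{lem:deform} and~\ref{lem:even} apply. The morphism $X\cong X_s\to Y_s$ then satisfies the assumptions of Theorem~\ref{thm:length}. We obtain a bounded t-structure on $\Db(X)$ whose heart $\cP$ has finite length and contains all skyscraper sheaves.

The group $\mathrm K_0(X)$ is free on the simple objects of $\cP$. Divide these into $r$ classes, and let $v\colon\mathrm K_0(X)\to\ZZ^r$ count the factors in each class. For $z_1,\dots,z_r$ in the upper half-plane, put $Z(m_1,\dots,m_r)=\sum m_iz_i$. Then $Z\circ v$ is a stability function on $\cP$. It has the Harder--Narasimhan property because $\cP$ has finite length, so it defines a stability condition \cite[Propositions 2.4 and 5.3]{Bri}. Finally, every $E\in\cP$ satisfies
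\[
|Z(v(E))|\ \ge\ \min_i(\operatorname{Im}z_i)\cdot\|v(E)\|_1,
\]
which is the support property. This proves Theorem~\ref{thm:main}.\qed

\end{document}
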